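\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}

\title{A short proof of wellposedness and singularity formation\\ beyond the Yudovich class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Elgindi, Murray and Said on local wellposedness, finite time blow up and instability for the 2d Euler equation with vorticity as singular as $(r+\theta)^{-\alpha}$. The wellposedness theory comes from one bilinear inequality, proved with the maximum principle and without singular integrals. The blow up comes from watching the vorticity on a single ray. We also show that the analytic norm printed in the original paper is not propagated. We correct two of its weights, in a way that only enlarges the class of admissible data.
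\end{abstract}

\section{Introduction}

When the vorticity of a planar perfect fluid has an algebraic singularity, the velocity is only H\"older continuous, and the classical theory does not say whether the singularity keeps its form. We study this question for
\begin{equation}\label{eq:euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp\psi,\qquad \Delta\psi=\omega,
\end{equation}
where $\nabla^\perp=(-\partial_2,\partial_1)$. Our aim is a simple proof of the main result of Elgindi, Murray and Said \cite{EMS}, which reads informally as follows.

\begin{theorem}\label{thm:main}
Let $m\ge3$ and $0<\alpha<1$. For vorticities that are odd and $\frac{2\pi}{m}$ periodic in $\theta$, with a singularity of type at most $(r+\theta)^{-\alpha}$ on $0<\theta<\frac\pi m$:
\begin{itemize}
\item Solutions of \eqref{eq:euler} exist for a short time, are unique, and depend continuously on the data.
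\item The singularity can strengthen and force the solution out of the class in finite time.
\item The blow up yields pairs of solutions whose distance in $L^p_{loc}(\mathbb R^2)$ is as small as we like initially and of order one at a fixed time.
\end{itemize}
\end{theorem}

The three assertions are made precise in Theorems \ref{thm:lwp}, \ref{thm:blow} and \ref{thm:inst}. As in \cite{EMS}, the type of the singularity is measured by a weighted analytic norm. Here a correction is unavoidable: \emph{with the norm printed there, Theorem 1.2 of \cite{EMS} is false} (Proposition \ref{prop:false}). We prove it in a larger class, which contains all the data of \cite{EMS}; Remark \ref{rem:compare} gives the exact comparison. All references to \cite{EMS} are to the arXiv version.

\subsection{Background and Related Work}

We mention only the work closest to the argument, and refer to \cite{EMS} for a wider account.

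\subsubsection*{Existence and Uniqueness Results}
Yudovich proved global wellposedness for bounded, and later for very mildly unbounded, integrable vorticity \cite{Y1,Y2}. For $L^p$ vorticity, weak solutions exist \cite{DM}, but uniqueness fails if a force is allowed \cite{Vi}. Elgindi and Jeong \cite{EJ} showed that, under $m$-fold symmetry with $m\geq3$, bounded vorticity need not decay. Choi \cite{Ch} recently treated all acute sectors, and showed that high H\"older regularity can be lost instantly at the corner. Our first example in Proposition \ref{prop:false} is of the same nature.

\subsubsection*{Scale Invariant Solutions}
Vorticities independent of $r$, and their role in describing the flow at the origin, were introduced in \cite{EJ} and studied further in \cite{EMS2}. The $L^1$ theory of the resulting one-dimensional system is due to Jeong and Said \cite{JS}. Lemma \ref{lem:1d} is a version of their result, with a proof included.

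\subsubsection*{Analytic Solutions}
Our existence proof is Cauchy's method of majorants. Treating an analytic norm as a function of the radius, subject to a Burgers inequality, is the generator function method of Grenier and Nguyen \cite{GN}. They apply it to the hydrostatic Euler equation (see also \cite{KTVZ}), which loses a derivative in the same way as our problem. Norms with a shifted index appear in \cite{KV}, and conormal analyticity for the Euler equation is studied in \cite{IKS}. Trading normal for tangential derivatives through an elliptic equation is classical \cite{MN}, and our stability estimate imitates the $L^1$ contraction for conservation laws \cite{Kr}.

\subsection{Main Results}

Put $L=\pi/m\le\pi/3$, $\A=\{r>0,\ 0<\theta<L\}$ and $D=r\partial_r$. A function on $\A$ is identified with its odd, $2L$ periodic extension in $\theta$. The stream function $\psi_f$ of $f$ is the solution of $\Delta\psi=f$ that vanishes on $\partial\A$ and is $O(r^2)$; see Lemma \ref{lem:barrier}.

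\subsubsection*{Local Wellposedness}
Let $\sigma$ be either of the weights $r+\theta$ and $\theta$. The first is the one in Theorem \ref{thm:main}. The second needs no extra work and is dilation invariant. With $\rho=\min(\sigma,L/4)$, define
\begin{equation}\label{eq:norm}
|f|_n=\max_{j+k\le n}\big\|\sigma^\alpha\rho^{j}\partial_\theta^jD^kf\big\|_{L^\infty(\A)},
\qquad
\|f\|_\lambda=\sum_{n\ge0}\frac{\lambda^n}{n!}\,|f|_{n+1}.
\end{equation}
Let $X_\sigma$ be the set of smooth $f$ on $\A$ with $\|f\|_\lambda<\infty$ for some $\lambda>0$. An \emph{$X_\sigma$ solution} on an interval $I\ni0$ is a classical solution of \eqref{eq:euler} in $I\times\A$ such that, on each compact subinterval, $\|\omega(t)\|_\lambda$ is bounded for some $\lambda>0$. It is a weak solution on all of $\mathbb R^2$ by Remark \ref{rem:weak}.

\begin{theorem}\label{thm:lwp}
Let $0\le\alpha<1$ and $\kappa=C_0/(1-\alpha)$, where $C_0$ is a universal constant. Suppose that $\|\omega_0\|_{\lambda_0}\le M$, and set
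\[
T=\frac{\lambda_0}{2\kappa M},\qquad \lambda(t)=\lambda_0-2\kappa M|t|.
\]
\begin{enumerate}
\item[(i)] There is an $X_\sigma$ solution on $(-T,T)$ with data $\omega_0$ and $\|\omega(t)\|_{\lambda(t)}\le M$. For $0<t<T$ it is continuous on $[-t,t]$ in the norm $\|\cdot\|_{\lambda(t)}$.
\item[(ii)] Two $X_\sigma$ solutions with the same data agree as long as both are defined.
\item[(iii)] If also $\|\tilde\omega_0\|_{\lambda_0}\le M$, then for $0\le\lambda<\lambda(t)$,
\[
\|\omega(t)-\tilde\omega(t)\|_\lambda\le\frac{\lambda_0}{\lambda(t)-\lambda}\,\|\omega_0-\tilde\omega_0\|_{\lambda_0}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
The norm used in \cite{EMS} is
\[
N_\lambda(f)=\sum_{k\ge0}\frac{\lambda^k}{k!}\Big(\|(r+\theta)^{k+\alpha}\partial_r^kf\|_{L^\infty}+\|(r+\theta)^{k+\alpha}\partial_\theta^kf\|_{L^\infty}\Big),\qquad 0<\lambda<1.
\]
For example, $N_\lambda((r+\theta)^{-\alpha})=2(1-\lambda)^{-\alpha}$. By Lemma \ref{lem:incl}, $N_\lambda(f)<\infty$ implies $f\in X_{r+\theta}$. Thus Theorem \ref{thm:lwp} covers all data of \cite{EMS}, and gives uniqueness in a larger class. We have replaced the weight $r+\theta$ by $r$ on radial derivatives and by $\rho$ on angular ones. Proposition \ref{prop:false} shows that neither original weight can be kept.

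The bounds in (i) have the form asserted in \cite{EMS}, with $(1-\alpha)^{-1}$ in place of $(1-\alpha)^{-2}$. Expressed through the original norm, our lifespan is at least $c(1-\alpha)\lambda_0^2/N_{\lambda_0}(\omega_0)$, which is quadratic in $\lambda_0$. We do not recover the printed bound $C\lambda_0(1-\alpha)^2$. Being independent of the size of the data, it contradicts Theorem \ref{thm:blow} and the symmetry $\omega\mapsto\nu\omega(\nu t)$. Nor do we address the further claim, made in \cite{EMS} after the theorem, of uniqueness with only two weighted derivatives.
\end{remark}

\subsubsection*{Finite Time Blow Up and Instability}
For $\omega=g(t,\theta)$ and $\psi=r^2G(t,\theta)$, equation \eqref{eq:euler} becomes
\begin{equation}\label{eq:1d}
\partial_tg+2G\partial_\theta g=0,\qquad \partial_\theta^2G+4G=g,\qquad G(t,0)=G(t,L)=0.
\end{equation}

\begin{theorem}\label{thm:blow}
Let $0<\alpha<1$. The solution $g$ of \eqref{eq:1d} with $g_0=-\theta^{-\alpha}$ has maximal interval of existence $(-\infty,T^*)$ with $T^*<\infty$. As $t\uparrow T^*$ we have $\|g(t)\|_{L^1}\to\infty$, and hence $\|\theta^\beta g(t)\|_{L^\infty}\to\infty$ for every $\beta<1$.

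The $X_{r+\theta}$ solution with $\omega_0=-(r+\theta)^{-\alpha}$ satisfies
\[
\lim_{r\to0}\omega(t,r,\theta)=g(t,\theta),\qquad \|(r+\theta)^\alpha\omega(t)\|_{L^\infty}\ge\|\theta^\alpha g(t)\|_{L^\infty},
\]
and its maximal forward time of existence is $T_*\le T^*$.
\end{theorem}

This is the sense in which the second assertion of Theorem \ref{thm:main} is established in \cite{EMS}; neither argument decides whether $T_*=T^*$. As in that paper, the instability is exhibited by scale invariant solutions. For these, the $L^p$ norm on a disc about the origin is a fixed multiple of the $L^p(0,L)$ norm.

\begin{theorem}\label{thm:inst}
Let $g_0$ and $T^*$ be as above and $1\le p<1/\alpha$. For every $\delta>0$ there are scale invariant weak solutions $g^1,g^2\in C([0,T^*];L^p_{loc}(\mathbb R^2))$ of \eqref{eq:euler} with
\[
\|g^i(0)-g_0\|_{L^p(0,L)}<\delta\quad(i=1,2),\qquad \|g^1(T^*)-g^2(T^*)\|_{L^p(0,L)}\ge1.
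\]
\end{theorem}

\subsection{Some remarks on the proof}

The argument of \cite{EMS} estimates each type of derivative of the velocity from the Biot--Savart kernel, sums two hierarchies of transport inequalities, and treats uniqueness and the limit $r\to0$ by separate Lagrangian arguments.

We need only one elliptic bound, $|u|\lesssim r\|\theta^\alpha\omega\|_{L^\infty}$, which follows from a barrier. Dilation invariance then handles all powers of $D$, and the div--curl system converts angular derivatives into radial ones. The outcome is the single inequality \eqref{eq:key}. It makes the norm of the solution a subsolution of Burgers' equation in $(t,\lambda)$. The maximum principle for that equation gives existence, and its $L^1$ contraction gives uniqueness and continuous dependence. The limit at the origin follows from uniqueness.

For the blow up, \cite{EMS} derives a Riccati inequality for $\int g$, using the concavity of $G$ and the monotonicity of ratios of trajectories. We use a direct feedback instead. The value of $|g|$ at $\theta=L/2$ bounds the speed of every particle from below, and faster particles bring larger values of $|g|$ to $\theta=L/2$. The instability is then obtained by translating $g$ in time. This replaces the truncated solutions and the separation estimate of \cite{EMS}.

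\subsection{Organization of the Paper}
Section \ref{sec:wp} deduces Theorem \ref{thm:lwp} from \eqref{eq:key}. Section \ref{sec:blow} proves Theorems \ref{thm:blow} and \ref{thm:inst}, and Section \ref{sec:bs} proves \eqref{eq:key}. The appendix compares \eqref{eq:norm} with the norm of \cite{EMS}.

\section{Wellposedness Theory}\label{sec:wp}

Write the velocity of $f$ as $-ra\,e_r+rb\,e_\theta$, and define a bilinear map $B$, by
\begin{equation}\label{eq:B}
a=r^{-2}\partial_\theta\psi_f,\qquad b=r^{-1}\partial_r\psi_f,\qquad B(f,h)=a\,Dh-b\,\partial_\theta h.
\end{equation}
Then \eqref{eq:euler} reads $\partial_t\omega=B(\omega,\omega)$. The following estimate is proved in Section \ref{sec:bs}.

\begin{proposition}\label{prop:key}
For each $n$ we have $|B(f,h)|_n\le2^n\kappa|f|_{n+1}|h|_{n+1}$. If $\|f\|_{\lambda_0}$ and $\|h\|_{\lambda_0}$ are finite, then
\begin{equation}\label{eq:key}
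\|B(f,h)\|_\lambda\le\kappa\,\partial_\lambda\big(\|f\|_\lambda\|h\|_\lambda\big),\qquad 0\le\lambda<\lambda_0.
\end{equation}
\end{proposition}

\subsection{Existence}
Starting from $\omega_0$, define the Taylor coefficients in time by
\[
(n+1)\,\omega_{n+1}=\sum_{i=0}^nB(\omega_i,\omega_{n-i}).
\]
By induction, each $\|\omega_n\|_\lambda$ is a power series in $\lambda$ with nonnegative coefficients that converges for $\lambda<\lambda_0$. Fix $\ell$ and put $W(t,\lambda)=\sum_{n\le\ell}t^n\|\omega_n\|_\lambda$ for $t\geq0$. By \eqref{eq:key},
\[
\partial_tW\le\kappa\,\partial_\lambda(W^2)=2\kappa W\partial_\lambda W.
\]
For small $\epsilon>0$, the function $y(t)=W(t,\lambda(t)-\epsilon)-M$ therefore satisfies $y'\le(2\kappa\,\partial_\lambda W)\,y$ and $y(0)\le0$. Hence $y\le0$ as long as $\lambda(t)\ge\epsilon$. Letting $\epsilon\to0$ and then $\ell\to\infty$ gives
\[
\sum_{n\ge0}|t|^n\|\omega_n\|_{\lambda(t)}\le M,\qquad |t|<T.
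\]
So $\omega(t)=\sum t^n\omega_n$ has the bound and the continuity claimed in (i). This power series converges absolutely on $(-T,T)$ in every norm $|\cdot|_k$. It may thus be differentiated and inserted in $B$ term by term, and it solves the equation.

\subsection{Uniqueness and continuous dependence}
By the symmetry $\omega\mapsto-\omega(-t)$ we may take $0<t<T$. Let $\omega,\tilde\omega$ be any two $X_\sigma$ solutions on $[0,t]$ with
\begin{equation}\label{eq:both}
\|\omega(\tau)\|_{\lambda(\tau)}\le M,\qquad\|\tilde\omega(\tau)\|_{\lambda(\tau)}\le M\qquad(0\le\tau\le t).
\end{equation}
Put $Z(\tau,z)=\|\omega(\tau)-\tilde\omega(\tau)\|_z$ and $S(\tau,z)=\|\omega(\tau)\|_z+\|\tilde\omega(\tau)\|_z$. Since
\[
\partial_t(\omega-\tilde\omega)=B(\omega-\tilde\omega,\omega)+B(\tilde\omega,\omega-\tilde\omega),
\]
estimate \eqref{eq:key} gives
\[
Z(s,z)\le Z(0,z)+\kappa\int_0^s\partial_z(SZ)(\tau,z)\,d\tau\qquad\text{whenever } z\le\lambda(s).
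\]
For each $z\in(0,\lambda_0)$ take the largest such $s\in[0,t]$, and integrate in $z$. All terms are nonnegative, so Tonelli's theorem yields
\[
\int_0^{\lambda(t)}Z(t,z)\,dz+2\kappa M\int_0^tZ(\tau,\lambda(\tau))\,d\tau
\le\int_0^{\lambda_0}Z(0,z)\,dz+\kappa\int_0^t(SZ)(\tau,\lambda(\tau))\,d\tau.
\]
On the line $z=\lambda(\tau)$ we have $Z\le S\le2M$. The last term is therefore absorbed, and
\begin{equation}\label{eq:contract}
\int_0^{\lambda(t)}Z(t,z)\,dz\le\int_0^{\lambda_0}Z(0,z)\,dz.
\end{equation}
As $Z$ is nondecreasing in $z$, this proves (iii).

For (ii), choose $\lambda_0$ and $M$ so that both solutions have $\|\cdot\|_{\lambda_0}$ norm at most $M$ on a given compact interval. Then \eqref{eq:both} holds from any starting time, and \eqref{eq:contract} propagates equality in steps of length $T/2$. This completes the proof of Theorem \ref{thm:lwp}. \qed

\subsection{The limit at the origin}

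\begin{lemma}\label{lem:trace}
Let $\omega$ be an $X_{r+\theta}$ solution on $I$ with $\omega_0(r,\theta)\to g_0(\theta)$ as $r\to0$. Then $g(t,\theta)=\lim_{r\to0}\omega(t,r,\theta)$ exists, belongs to $C(I;L^1(0,L))$, and solves \eqref{eq:1d}.
\end{lemma}

\begin{proof}
We may assume that $I$ is compact. The norms \eqref{eq:norm} with $\sigma=\theta$ are dilation invariant, and are smaller than those with $\sigma=r+\theta$. So the functions $\omega(t,\epsilon r,\theta)$ are $X_\theta$ solutions with a common bound. By Arzel\`a--Ascoli, any sequence $\epsilon\to0$ has a subsequence along which they converge locally uniformly on $I\times\A$, with all spatial derivatives. The velocities converge by Lemma \ref{lem:barrier}, so the limit is an $X_\theta$ solution with data $g_0$.

By uniqueness, this limit does not depend on the subsequence and coincides with all of its dilates. It is therefore a function $g(t,\theta)$, and it solves \eqref{eq:1d}. Continuity in $L^1$ follows from $|g|\le C\theta^{-\alpha}$ by dominated convergence.
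\end{proof}

\section{Finite time blow up and its consequences}\label{sec:blow}

The elliptic equation in \eqref{eq:1d} is solved by
\[
G(\theta)=-\int_0^L\Gamma(\theta,\phi)g(\phi)\,d\phi,\qquad
\Gamma(\theta,\phi)=\frac{\sin(2\theta_-)\,\sin(2(L-\theta_+))}{2\sin2L},
\]
where $\theta_-=\min(\theta,\phi)$ and $\theta_+=\max(\theta,\phi)$. Since $\frac25x\le\sin x\le x$ on $[0,\frac{2\pi}3]$, the ratio of $\Gamma$ to $\theta_-(L-\theta_+)/L$ lies between $\frac4{25}$ and $\frac52$. Hence
\begin{equation}\label{eq:green}
\frac{4}{25L}\,d(\theta)d(\phi)\le\Gamma(\theta,\phi)\le\frac52\,d(\theta),\qquad d(\theta):=\frac{\theta(L-\theta)}{L}.
\end{equation}

\begin{lemma}\label{lem:1d}
For $g_0\in L^1(0,L)$, system \eqref{eq:1d} has a unique maximal solution $g\in C(I;L^1)$. It satisfies $g(t,\chi(t,\theta))=g_0(\theta)$, where the flow $\chi(t,\cdot)$ of $2G$ is an increasing $C^1$ diffeomorphism of $[0,L]$. The norm $\|g(t)\|_{L^1}$ is unbounded near any finite endpoint of $I$.
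\end{lemma}

\begin{proof}
If $g\in C(I;L^1)$ then $G\in C(I;C^1[0,L])$, so the transport equation is equivalent to $g\circ\chi=g_0$. After a change of variables in the formula for $G$, the system becomes
\begin{equation}\label{eq:ode}
\partial_t\chi=-\frac{\sin(2(L-\chi))\,P+\sin(2\chi)\,Q}{\sin2L},\qquad\chi(0,\theta)=\theta,
\end{equation}
where $P=\int_0^\theta\sin(2\chi)\chi'g_0$, $Q=\int_\theta^L\sin(2(L-\chi))\chi'g_0$ and $\chi'=\partial_\theta\chi$. When the right side is differentiated in $\theta$, the terms with $P'$ and $Q'$ cancel, leaving
\[
\frac{2\chi'}{\sin2L}\big(\cos(2(L-\chi))\,P-\cos(2\chi)\,Q\big).
\]
Thus \eqref{eq:ode} is an ODE on $\{\chi\in C^1[0,L]:\chi(0)=0,\ \chi(L)=L\}$ whose right side is Lipschitz on bounded sets, and Picard's theorem applies. The same formula shows that $\chi'$ stays positive and that $|\partial_t\log\chi'|\le2\|g(t)\|_{L^1}/\sin2L$. So the solution continues while $\|g(t)\|_{L^1}$ is bounded.
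\end{proof}

\subsection{Proof of Theorem \ref{thm:blow}}
For $g_0=-\theta^{-\alpha}$ we have $g<0$ and $G>0$, so all particles move to the right. Hence $|g(t,\theta)|=(\chi^{-1}(t,\theta))^{-\alpha}$ is decreasing in $\theta$ and increasing in $t$. In particular $|g|\le|g_0|$ for $t\le0$, and the solution exists for all negative times.

For $t\ge0$ let
\[
\mu(t)=|g(t,L/2)|,\qquad Y(t)=c\int_0^t\mu(\tau)\,d\tau,\qquad c=\frac{2L}{75}.
\]
Since $|g|\ge\mu$ on $(0,L/2)$ and $\int_0^{L/2}d=L^2/12$, the lower bound in \eqref{eq:green} gives $2G\ge c\mu\,d$. Along every trajectory in $(0,L)$, then,
\[
\frac{d}{dt}\log\frac{\chi}{L-\chi}=\frac{2G(t,\chi)}{d(\chi)}\ge Y'(t).
\]
Apply this to the particle that is at $L/2$ at time $t$. Its starting point $\theta_0$ satisfies $\theta_0/(L-\theta_0)\le e^{-Y(t)}$, so $\theta_0\le Le^{-Y(t)}$. But $\mu(t)=\theta_0^{-\alpha}$, and therefore
\[
Y'\ge cL^{-\alpha}e^{\alpha Y}.
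\]
It follows that $0<e^{-\alpha Y(t)}\le1-c\alpha L^{-\alpha}t$, whence $T^*\le L^\alpha/(c\alpha)$. By Lemma \ref{lem:1d} and monotonicity in $t$, we have $\|g(t)\|_{L^1}\to\infty$ as $t\uparrow T^*$.

Finally, let $\omega$ be the $X_{r+\theta}$ solution on $[0,T_*)$ with data $-(r+\theta)^{-\alpha}$. By Lemma \ref{lem:trace}, its limit at $r=0$ solves \eqref{eq:1d} on $[0,T_*)$ with data $g_0$. By Lemma \ref{lem:1d}, this limit is $g$ and $T_*\le T^*$. The inequality between the weighted norms follows on letting $r\to0$. \qed

\subsection{Instability in $L^p_{loc}(\mathbb R^2)$: proof of Theorem \ref{thm:inst}}
As $\chi$ is a $C^1$ diffeomorphism, $|g|\le C\theta^{-\alpha}$ on compact time intervals. So $g\in C((-\infty,T^*);L^p)$ for $p<1/\alpha$, and $g$ is a weak solution on $\mathbb R^2$ by Remark \ref{rem:weak}. For $\epsilon>0$, the translate $g(t-\epsilon)$ is a solution on $[0,T^*]$. As $\epsilon\to0$, its initial value tends to $g_0$ in $L^p$, while its $L^p$ norm at time $T^*$ tends to infinity. Take $g^i(t)=g(t-\epsilon_i)$, choosing first $\epsilon_1$ small and then $\epsilon_2$ much smaller. \qed

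\section{The Biot--Savart law in the sector}\label{sec:bs}

\subsection{The velocity}

\begin{lemma}\label{lem:barrier}
Let $f$ be smooth in $\A$ with $|f|\le\theta^{-\alpha}$. There is a unique solution $\psi_f$ of $\Delta\psi=f$ that vanishes on $\partial\A$ and is $O(r^2)$. It satisfies
\begin{equation}\label{eq:barrier}
|\psi_f|\le Kr^2d(\theta),\qquad|\nabla\psi_f|\le Kr,
\end{equation}
where $K=C/(1-\alpha)$ and $C\ge5$ is universal. If such functions $f_n$ converge to $f$ locally uniformly, then $\nabla\psi_{f_n}\to\nabla\psi_f$ locally uniformly.
\end{lemma}

\begin{proof}
Let $H(\theta)=\int_0^L\Gamma(\theta,\phi)\phi^{-\alpha}d\phi$. Then $\Delta(r^2H)=-\theta^{-\alpha}$, and $0\le H\le3d/(1-\alpha)$ by \eqref{eq:green}. Solve $\Delta\psi=f$ with zero boundary values on smooth, compactly contained domains that exhaust $\A$. The maximum principle gives $|\psi|\le r^2H$ on each of them. By interior estimates a subsequence converges to a solution on $\A$ with the same bound.

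The difference of two solutions extends by reflection to a harmonic function on $\mathbb R^2$ that is $O(r^2)$. It is thus a polynomial of degree at most two vanishing on $m\ge3$ lines, so it is zero.

For the gradient we use the interior estimate \cite[Theorem 3.9]{GT}
\[
|\nabla\psi(x)|\le C\Big(R^{-1}\sup_{|y-x|<R}|\psi|+R\sup_{|y-x|<R}|\Delta\psi|\Big)
\]
with $R=\frac12\operatorname{dist}(x,\partial\A)$, which is comparable to $r\,d(\theta)$. On this disc, $r$, $\theta$ and $d(\theta)$ are comparable to their values at $x$, with universal constants. So the right side is at most $Cr/(1-\alpha)+Cr\theta^{1-\alpha}$.

Finally, the $\psi_{f_n}$ are precompact in $C^1_{loc}(\A)$ by interior estimates. Every limit equals $\psi_f$, by \eqref{eq:barrier} and uniqueness.
\end{proof}

\subsection{Higher derivatives}

\begin{lemma}\label{lem:higher}
Let $|f|_n<\infty$ for all $n$, and let $a,b$ be as in \eqref{eq:B}. Then for all $j,k\ge0$,
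\[
\rho^j|\partial_\theta^jD^ka|\le K|f|_{j+k},\qquad
\rho^{j-1}|\partial_\theta^jD^kb|\le12K|f|_{j+k+1}.
\]
\end{lemma}

\begin{proof}
The linear maps sending $f$ to $r^{-2}\psi_f$, $a$ and $b$ are bounded from the norm $\|\theta^\alpha\cdot\|_{L^\infty}$ to $L^\infty$. By uniqueness they commute with dilations. They therefore commute with $D$: since $\theta^\alpha D^2f$ is bounded, the quotients $(f(e^sr,\theta)-f(r,\theta))/s$ converge to $Df$ in that norm. Applying \eqref{eq:barrier} to $D^kf$ now gives the case $j=0$ of
\begin{equation}\label{eq:induct}
\rho^j\max\big(|\partial_\theta^jD^ka|,\,|\partial_\theta^jD^kb|\big)\le K|f|_{j+k}.
\end{equation}
As $b=(D+2)(r^{-2}\psi_f)$, it also gives
\begin{equation}\label{eq:wall}
|D^kb|\le3K\,d(\theta)\,|f|_{k+1}.
\end{equation}

The curl and divergence equations for the velocity are
\begin{equation}\label{eq:divcurl}
\partial_\theta a=f-(D+2)b,\qquad\partial_\theta b=(D+2)a.
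\end{equation}
Suppose that \eqref{eq:induct} holds for some $j$ and all $k$, and apply $\rho^{j+1}\partial_\theta^jD^k$ to \eqref{eq:divcurl}. Both right sides are bounded by $(\rho\sigma^{-\alpha}+3\rho K)|f|_{j+k+1}$. Here $\rho\sigma^{-\alpha}\le\rho^{1-\alpha}\le1\le K/5$ and $3\rho\le\pi/4<4/5$. So \eqref{eq:induct} holds for all $j$ by induction.

It remains to gain a factor $\rho$ for $b$. For $j\ge1$, the second equation in \eqref{eq:divcurl} and \eqref{eq:induct} give $\rho^{j-1}|\partial_\theta^jD^kb|\le3K|f|_{j+k}$. For $j=0$, use \eqref{eq:wall} and $d(\theta)\le\theta\le4\rho$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $j+k=n$, and expand $\partial_\theta^jD^k(a\,Dh-b\,\partial_\theta h)$ by the Leibniz rule. The factor $\rho$ gained for $b$ pays for the extra angular derivative on $h$. Lemma \ref{lem:higher} and the identity $\sum_{j'+k'=i}\binom j{j'}\binom k{k'}=\binom ni$ then give
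\[
\sigma^\alpha\rho^j|\partial_\theta^jD^kB(f,h)|\le13K\,c_n,\qquad c_n:=\sum_{i=0}^n\binom ni|f|_{i+1}|h|_{n-i+1}.
\]
Since $c_n$ is nondecreasing, $|B(f,h)|_n\le\kappa c_n$ with $\kappa=13K$. This implies the first claim. Moreover $\|f\|_\lambda\|h\|_\lambda=\sum_nc_n\lambda^n/n!$, so
\[
\|B(f,h)\|_\lambda\le\kappa\sum_{n\ge0}\frac{\lambda^n}{n!}c_{n+1}=\kappa\,\partial_\lambda\big(\|f\|_\lambda\|h\|_\lambda\big).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:weak}
Every $X_\sigma$ solution, and the solution $g$ of Theorem \ref{thm:blow}, is classical in $\A$. By \eqref{eq:green}, \eqref{eq:barrier} and \eqref{eq:wall}, it satisfies $|\omega|\le C\theta^{-\alpha}$, $|u|\le Cr$ and $|u\cdot e_\theta|\le Cr\,d(\theta)$, locally in time. Integrate by parts against a test function on $\{r>\epsilon,\ \epsilon<\theta<L-\epsilon\}$ and its reflections. The boundary terms from $u\omega$ are $O(\epsilon^{1-\alpha})$. Those from $\nabla\psi$ on the two sides of each ray cancel as $\epsilon\to0$, by oddness, and the remaining ones tend to zero. Hence \eqref{eq:euler} holds in the sense of distributions on $\mathbb R^2$.
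\end{remark}

\appendix
\section{Comparison with the original norm}

Throughout the appendix $\sigma=r+\theta$. The norm $N_\lambda$ contains no mixed derivatives. We recover them by Bernstein's argument for separately analytic functions \cite{Be}.

\begin{lemma}\label{lem:incl}
For $0<\lambda<1$ we have $\|f\|_{\lambda/128}\le C\lambda^{-1}N_\lambda(f)$, with $C$ universal.
\end{lemma}

\begin{proof}
Fix $(r_0,\theta_0)\in\A$, with weights $\sigma_0,\rho_0$. Place it in a closed rectangle in $(0,\infty)\times(0,L)$ with sides $\lambda r_0/8$ and $\lambda\rho_0/8$. On this rectangle $\sigma\ge\frac34\sigma_0$. In affine coordinates $(x_1,x_2)\in[-1,1]^2$ we therefore have
\[
|\partial_{x_i}^kf|\le E\,k!\,12^{-k},\qquad E=\tfrac43\sigma_0^{-\alpha}N_\lambda(f).
\]
So $f$ extends holomorphically in each variable separately to $|x_i|\le11$, with bound $12E$. Since $\cosh3<11$, shifting one contour at a time bounds the Fourier coefficients of $f(\cos\xi_1,\cos\xi_2)$ by $12Ee^{-3\max(|j|,|k|)}$. The double Chebyshev series of $f$ thus converges, with bound $CE$, when $x_i=\cos\xi_i$ and $|\operatorname{Im}\xi_i|\le1$. This includes all complex $x_1,x_2$ within $\frac12$ of $[-1,1]$.

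In particular $f$ is holomorphic and bounded by $CE$ for $|\log(r/r_0)|\le\lambda/64$ and $|\theta-\theta_0|\le\lambda\rho_0/64$. Cauchy's estimates give $|f|_n\le CN_\lambda(f)\,n!\,(64/\lambda)^n$, and we sum over $n$.
\end{proof}

The next statement is not used in the proofs above. It explains why the norm had to be changed.

\begin{proposition}\label{prop:false}
Let $m\ge3$ and $0\le\alpha<1$. Each of the data
\[
\text{\rm(a)}\quad\omega_0=r^{m-2}e^{-r}\sin m\theta,\qquad\qquad\text{\rm(b)}\quad\omega_0=(1+r)^{-1}
\]
on $\A$ has $N_\lambda(\omega_0)<\infty$ for small $\lambda$. Neither has a solution with $\sup_{[0,T]}N_\lambda(\omega(t))<\infty$, for any $T,\lambda>0$. The radial weight fails in {\rm(a)} and the angular weight in {\rm(b)}.
\end{proposition}

\begin{proof}
Both data are bounded by $C/(1+r)$ on complex discs of radius $(r+\theta)/(4m)$ in either variable. The first claim follows from Cauchy's estimates. A solution bounded in $N_\lambda$ would be an $X_{r+\theta}$ solution by Lemma \ref{lem:incl}. For small $t$ it would then be the series of Section \ref{sec:wp}, so that
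\begin{equation}\label{eq:taylor}
\omega(t)=\omega_0+t\omega_1+O(t^2)\quad\text{in every norm }|\cdot|_k,\qquad\omega_1=B(\omega_0,\omega_0).
\end{equation}

(a) Solving the radial ODE by power series gives $\psi_{\omega_0}=r^m\big(\frac1{2m}\log r+F(r)\big)\sin m\theta$ with $F$ entire. Put $n=2m-4$ and $k=2n+2$. On the ray $\theta=L/4$ we find
\[
\omega_1=-\tfrac14(2+r)e^{-r}r^n\log r+\text{an entire function of }r.
\]
Hence $r^k\partial_r^k\omega_1\sim\gamma r^n$ as $r\to0$, with $\gamma\ne0$. Since $r^k\partial_r^k$ is a polynomial in $D$, we may apply it to \eqref{eq:taylor}. At $t=r^{n+1}$ this gives $\partial_r^k\omega(t,r,L/4)\sim\gamma/r$, which is unbounded.

(b) Here $\omega_1=a\,D\omega_0$, and \eqref{eq:divcurl} gives $\partial_\theta^2a=-(D+2)^2a$. By Lemma \ref{lem:higher}, $a$ and $b$ are smooth up to the ray $\theta=L$. On that ray $b=0$, so $\partial_\theta a=\omega_0$. Therefore
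\[
\partial_\theta^7\omega_1(r,L)=-(D\omega_0)\,(D+2)^6\omega_0\sim r^{-2}\qquad(r\to\infty).
\]
At $t=r^{-3}$, \eqref{eq:taylor} gives $\partial_\theta^7\omega(t,r,L)\sim r^{-5}$. So $(r+\theta)^{7+\alpha}\partial_\theta^7\omega$ is unbounded.
\end{proof}

\end{document}
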